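# Closed-Form Phase Boundary of the Half-Filled Helical Aubry-André Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Aubry-André chain with an additional $N$th-neighbor hopping $J_N$, whose phase boundary was recently mapped numerically from the zero crossing of the geometric Binder cumulant. We obtain this boundary analytically. For golden-mean modulation $\beta$, the crossing in the thermodynamic limit is at the potential strength

$$\Delta_*=J_N\sqrt{\frac{2N}{|\sin 2\pi\beta N|}},$$

with a relative error that we prove vanishes as $N\to\infty$ outside a set of windings of density zero. The law also holds at the Fibonacci spikes, where perturbation theory fails. Its finite-size version matches the published crossings for $J_N\ge0.5$ to about 3%. We further prove that at large $N$ this crossing is not the localization transition. For all but an arbitrarily small fraction of windings, the ground state is already insulating above a potential strength that does not depend on $N$.

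## I. Introduction

Quasiperiodic lattices can undergo a delocalization-localization transition in one dimension. In the Aubry-André (AA) model it occurs when the potential strength $\Delta$ equals twice the hopping $J$ [1,2]. Longer-range hopping removes the self-duality that fixes this point [3], and the phase boundary is then usually found numerically. At finite density, the natural diagnostics are the polarization amplitudes [4–6] and the geometric Binder cumulant $U_4$ built from them [7–9].

Yildiz, Hetényi and Tanatar [10] applied this method to a helical AA chain with $N$ sites per winding. They identified the critical potential $\Delta_c$ with the zero of $U_4$ and computed it for windings up to $N=100$. They found that $\Delta_c$ rises with $J_N$ and $N$ and has spikes, which they attributed qualitatively to in-phase and anti-phase resonances.

In this work we derive $\Delta_c$ as a function of $J_N$, $N$ and the system size, with error bounds. The formula gives the positions and heights of the spikes. We also show that the typical growth $\Delta_c\sim\sqrt N$ takes place inside the insulator, so it does not reflect a stabilization of the extended phase.

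The main difficulty is that the Fermi gap closes with system size, while the estimates must be uniform in both the size and the hopping range. Earlier rigorous results cover ground-state correlations of the nearest-neighbor chain [11], and single-particle localization for long-range hopping with a threshold depending on its range [12]. We combine Aubry duality with a Kolmogorov-Arnold-Moser (KAM) iteration, as in Refs. [13,14]. Distances are measured by the number of hops on the helix; KAM theory with such adapted lengths was developed by Wang and You [15]. Running the iteration along a complex contour gives us the ground-state density matrix of a finite ring, and hence $U_4$.

Section II defines the model and Sec. III expresses $U_4$ through the density matrix. Section IV contains the finite-size results and Sec. V the thermodynamic limit. We conclude in Sec. VI. The proofs are in Appendices A–D.

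## II. Helical Aubry-André Model

We take a ring of Fibonacci length $L=F_n$, with $\beta_L=F_{n-1}/F_n$ approximating $\beta=(\sqrt5-1)/2$. The single-particle Hamiltonian is

$$H=\Delta\sum_jv_j|j\rangle\langle j|+V,\qquad V=-J(S+S^{-1})-J_N(S^N+S^{-N}).\tag{1}$$

Here $S|j\rangle=|j+1\rangle$, $v_j=\cos2\pi\theta_j$ and $\theta_j=j\beta_L$. We assume $J\ge0$, $J_N>0$ and $2\le N\le L/4$, and write $\epsilon=(J+J_N)/\Delta$.

The fermion number satisfies $|N_p-L/2|\le1$ and, as in Ref. [10], has parity opposite to $L$. We set $\rho=(L-N_p-\frac12)/2L$, so that

$$\rho L\in\mathbb Z+\tfrac14,\qquad |2\rho-\tfrac12|\le\tfrac{3}{2L}.\tag{2}$$

Let $\|x\|_{\mathbb T}$ be the distance from $x$ to the integers. Without hopping, the occupied sites are those with $\|\theta_j\|_{\mathbb T}>\rho$. We denote their projector by $P_0$, and the projector on the $N_p$ lowest levels of $H$ by $P$.

The distance on the helix is

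$$d(r)=\min\{|m_1|+|m_2|:\ m_1+m_2N\equiv r \bmod L\}.$$

In-phase and anti-phase resonances are measured by

$$\kappa_+=\min_{r\ne0}d(r)^4\|r\beta_L\|_{\mathbb T},\qquad \kappa_-=\min_r[1+d(r)]^4\|r\beta_L-2\rho\|_{\mathbb T},$$

and $\kappa=\min(\kappa_+,\kappa_-)$. Their size-independent counterpart is

$$\bar\kappa_N=\inf_{m_1+m_2N\ne0}(|m_1|+|m_2|)^4\,\|2(m_1+m_2N)\beta\|_{\mathbb T}.$$

Appendix D shows that $\bar\kappa_N\ge1/(6N)$, that $\kappa\ge c\bar\kappa_N$ for $L\ge N^2$, and that

$$\#\{N\le N_{\max}:\bar\kappa_N<x\}\le CxN_{\max}.\tag{3}$$

The letters $c$ and $C$ denote positive constants independent of $L$, $N$ and $\Delta$. From Sec. IV B on, and in Appendices B and C, they may depend on an upper bound for $J/J_N$.

## III. Geometric Binder Cumulant

The polarization amplitudes are $Z_q=\langle\Psi_0|e^{iqk\hat X}|\Psi_0\rangle$, where $k=2\pi/L$ and $\hat X$ is the total position. The cumulant used in Ref. [10] is

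$$U_4=1-\frac{|Z_2|-4|Z_1|+3}{6(1-|Z_1|)^2}.$$

With $a=-\ln|Z_1|$ and $b=\ln|Z_2|-4\ln|Z_1|$, it takes the form

$$U_4=\frac{e^{-4a}\,(e^{\Phi(a)}-e^b)}{6(1-e^{-a})^2},\qquad \Phi(a)=\ln[1+(e^a-1)^3(3e^a+1)].\tag{4}$$

Let $\mathcal U=\mathrm{diag}(e^{iqkj})$ and $D_q=\mathcal UP\mathcal U^\dagger-P$. The matrix $1-D_q^2$ is block diagonal with respect to $P$. Its two blocks are $QQ^\dagger$, with $Q$ the corresponding diagonal block of $\mathcal U$. Complementary diagonal blocks of a unitary matrix have determinants of equal modulus, so $|Z_q|^4=\det(1-D_q^2)$. For small $\|D_q\|$, expanding the logarithm gives

$$\begin{aligned}a&=\tfrac12\sum_{ij}|P_{ij}|^2[1-\cos k(i-j)]+O(\operatorname{tr}D_1^4),\\ b&=\sum_{ij}|P_{ij}|^2[1-\cos k(i-j)]^2+\tfrac12\operatorname{tr}D_1^4-\tfrac18\operatorname{tr}D_2^4+O(\operatorname{tr}D_1^6+\operatorname{tr}D_2^6).\end{aligned}\tag{5}$$

We call the ground state insulating if $P_{ij}$ decays exponentially, uniformly in large $L$. Let $r_{ij}$ be the shortest signed displacement between two sites (zero for antipodal sites), and put $P'_{ij}=r_{ij}P_{ij}$ and $P''_{ij}=r_{ij}^2P_{ij}$. In an insulator $D_q=iqkP'+O(L^{-2})$. Hence

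$$a=\frac{2\pi^2c_2}{L}+O(L^{-3}),\qquad b=\frac{8\pi^4c_4}{L^3}+O(L^{-4}),$$

where

$$c_2=\frac1{2L}\sum_{ij}|P'_{ij}|^2,\qquad c_4=\frac1{2L}\sum_{ij}|P''_{ij}|^2-\frac3L\operatorname{tr}P'^4\tag{6}$$

are the polarization cumulants per site [6]. If $c_2$ stays away from zero, then $\Phi(a)=4a^3+O(a^4)$ gives

$$LU_4=\frac{4\pi^2c_2}{3}-\frac{c_4}{3c_2^2}+O(L^{-1}).\tag{7}$$

It is known that $U_4\to0$ in an insulator [7,9]. Equation (7) shows that it can approach zero from either side, so a sign change need not signal a transition.

## IV. Results and Discussion

### A. Extent of the insulating phase

We measure decay with the norm $\|A\|_w=\sum_re^{d(r)}\max_j|A_{j+r,j}|$.

**Result 1.** *For each $M\ge1$ there are constants $c_M$ and $C_M$ with the following property. If $\epsilon\le M\kappa_+$ and $\epsilon\le c_M\kappa_-$, then the ground state is nondegenerate and*

$$\|P-P_0\|_w\le C_M\,\epsilon/\kappa.\tag{8}$$

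The proof is in Appendix A. If $\Delta_{\rm ins}$ is the smallest potential beyond which the ground state is insulating, it follows that

$$\Delta_{\rm ins}\le C\,(J+J_N)/\bar\kappa_N.\tag{9}$$

By Eq. (3), all but a fraction $Cx$ of the windings have $\Delta_{\rm ins}\le C(J+J_N)/x$, however large $N$ is.

For comparison, Herman's bound [16] gives the dual chain a Lyapunov exponent of at least $\ln(2J_N/\Delta)$. Delyon's argument [17] then excludes normalizable eigenstates of the infinite helix for $\Delta<2J_N$. We do not use this fact below.

### B. Phase boundary versus helical hopping strength

Call a pair of sites *mixed* if exactly one of them is occupied in $P_0$. Define

$$A_r=\frac1L\sum_{j:\,(j,j+r)\ \rm mixed}\frac1{(v_{j+r}-v_j)^2},\qquad p=\frac{J_N^2A_N}{\Delta^2},\qquad y=1-\cos\frac{2\pi N}L.$$

Appendix B shows that

$$\lim_{L\to\infty}A_N=\frac1{\pi|\sin2\pi\beta N|}.\tag{10}$$

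**Result 2.** *Let $\delta=\epsilon/\kappa+\epsilon^2/(\kappa^3A_N)+N^{-2}$. If $\delta\le c$, then uniformly in $L$*

$$a=Lpy\,[1+O(\delta)],\qquad b=2Lpy^2\,[1+O(\delta)].\tag{11}$$

*Let $a_*$ be the unique positive root of $\Phi(a_*)=2ya_*$, and set*

$$\Delta_*(L)=J_N\sqrt{LA_Ny/a_*}.\tag{12}$$

*In the same range of $\delta$, $U_4>0$ for $\Delta<(1-C\delta)\Delta_*(L)$ and $U_4<0$ for $\Delta>(1+C\delta)\Delta_*(L)$.*

Physically, each mixed helical bond carries a rare virtual hop that shifts $\hat X$ by $\pm N$. Equation (11) says that these hops behave as Poisson events with density $p$. The crossing is therefore linear in $J_N$ and, to leading order, independent of $J$.

For $L=987$, Eq. (12) with $A_N$ taken from Eq. (10) can be evaluated by hand. One finds $a_*=0.1120$ for $N=40$ and $a_*=0.2425$ for $N=100$. With $J=1$ and no adjustable parameter, the comparison is as follows.

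| $N$ | $J_N$ | Eq. (12) | Ref. [10] |
|---|---|---|---|
| 40 | 0.5 | 4.79 | 4.67 |
| 40 | 1.0 | 9.59 | 9.3 |
| 100 | 0.5 | 8.20 | 8.4 |
| 100 | 1.0 | 16.4 | 16.4 |

Our constants are not explicit, so this table is a check and is not part of the proof. For $J_N\le0.1$ at these windings, Eq. (12) falls below $2J$, outside its range of validity.

## V. Commensurability Effects and Thermodynamic Limit

We let $L\to\infty$ with $|N_p-L/2|\le1$. This differs from the Zeckendorf sequence of Ref. [10], whose limiting filling is a finite sum of powers of $\beta$. In the AA model such fillings are found to be insulating at every nonzero potential [18,19].

As $L\to\infty$ we have $a_*\simeq\sqrt{y/2}$, and Eq. (12) tends to

$$\boxed{\;\Delta_*=J_N\sqrt{\frac{2N}{|\sin2\pi\beta N|}}\;}\tag{13}$$

Equation (11) becomes $c_2=N^2p[1+O(\delta)]$ and $c_4=N^4p[1+O(\delta)]$. For large $L$, Eq. (7) then gives the whole curve,

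$$LU_4=\frac{2\pi N}{3}\left\{\frac{\Delta_*^2}{\Delta^2}[1+O(\delta)]-\frac{\Delta^2}{\Delta_*^2}[1+O(\delta)]\right\}.\tag{14}$$

Since $U_4\to0$ on both sides of the crossing, extrapolating $U_4$ itself in $1/L$ does not locate it. One should extrapolate $LU_4$.

To state the accuracy of Eq. (13), define

$$\eta_N=\frac{|\sin2\pi\beta N|}{\sqrt{N\bar\kappa_N^3}}.$$

Suppose that $\eta_N\le c$. For $\Delta\ge\Delta_*/2$ we have $\epsilon^2\le C|\sin2\pi\beta N|/N$. Together with $\bar\kappa_N\le|\sin2\pi\beta N|$, this gives $\delta\le C\eta_N$. For all large $L$, the last zero $\Delta_c$ of $U_4$ therefore satisfies

$$\Delta_c=\Delta_*[1+O(\eta_N)],\qquad \Delta_{\rm ins}\le C\eta_N\,\Delta_c.\tag{15}$$

By Eq. (3), $\eta_N\to0$ along a set of windings of density one. For these windings Eq. (13) is asymptotically exact, and the crossing lies arbitrarily deep inside the insulator.

The spikes are the near-zeros of $\sin2\pi\beta N$. For $40\le N\le60$, the three largest values of $\Delta_*/J_N$ are $46.4$, $28.7$ and $22.9$, at $N=55$, $51$ and $59$. These are the dominant and secondary spikes reported in Ref. [10].

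On any spike with $\|2N\beta\|_{\mathbb T}\le N^{-2/5}$, Appendix D gives $\eta_N\le C(N\|2N\beta\|_{\mathbb T})^{-1/2}$. Equation (15) thus covers all such spikes except the highest, where $N\|2N\beta\|_{\mathbb T}$ is of order one and perturbation theory in $J_N$ fails. For in-phase resonances the law survives even there.

**Result 3.** *Fix $M$. Suppose that $N\|N\beta\|_{\mathbb T}\le M$, that $\Delta\ge J_NN/M$, and that $N$ is large enough depending on $M$. Then the ground state is insulating, and Eq. (14) holds with $\delta=N^{-1/2}$ and constants depending on $M$. In particular, for Fibonacci $N$ and large $L$,*

$$\Delta_c=\big(\sqrt5/\pi\big)^{1/2}J_NN\,[1+O(N^{-1/2})].\tag{16}$$

At such windings the helical bonds form Wannier-Stark ladders. The ground state of a ladder is the Poissonized Plancherel measure [20,21], whose total displacement is exactly Poisson distributed. Its cumulants therefore equal their second-order values. Appendix C proves the reduction to ladders and computes the two cumulants directly.

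## VI. Conclusion

We have derived the zero crossing of the geometric Binder cumulant of the half-filled helical AA model, at finite size and in the thermodynamic limit. It is linear in $J_N$, grows as $\sqrt N$ for typical windings, and grows as $N$ on the Fibonacci spikes. In both cases it separates two insulating regimes at large $N$. The localization transition should instead be sought where $LU_4$ or $L\ln|Z_1|$ ceases to be bounded.

We have bounded $\Delta_{\rm ins}$ but have not determined it exactly. A set of windings of density zero is also not covered by Eqs. (15) and (16). It includes the highest anti-phase spikes, such as $N=F_{3m}/2$.

## Appendix A: Derivation of Result 1

Constants in this appendix may depend on $M$.

### 1. Norms

Let $T=\mathrm{diag}(e^{2\pi i\theta_j})$ and $h=2H/\Delta=T+T^{-1}+f$, with $f=2V/\Delta$. A circulant $u=\sum_ru_rS^r$ is also a function of the momentum $x\in\mathbb Z/L$, through $S=e^{2\pi ix}$. We write $\langle u\rangle=u_0$ and $u^\pm=T^{\pm1}uT^{\mp1}=u(x\pm\beta_L)$.

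For real $t$, put

$$\lambda=e^{2\pi i\rho-t},\qquad s=\lambda-\lambda^{-1},\qquad\Lambda=\mathrm{diag}(\lambda,\lambda^{-1}).$$

Coefficients are $C^1$ functions of $t$, and we use the norms

$$\|\chi\|_*=\sup_t\,(|\chi|+\kappa_-|\dot\chi|)\cosh t+\int_0^1|\chi(t)-\chi(-t)|\frac{dt}t,\qquad\|u\|_\sigma=\sum_re^{\sigma d(r)}\|u_r\|_*.$$

Both are complete and submultiplicative. We adjoin the constants, and use the maximal row sum for $2\times2$ matrices. Error terms in these norms have no constant part and so decay in $t$. Since $|s|\ge c\cosh t$, we have $\|f/s\|_3\le C\epsilon$.

For a $2\times2$ matrix $Y$ write $\tilde Y=\Lambda^{-1}Y^+\Lambda$, and consider the equation $\tilde Y-Y=G$. If $G$ is diagonal with zero mean, its coefficients are divided by $e^{2\pi ir\beta_L}-1$. Hence

$$\|Y\|_{\sigma-\tau}\le C\tau^{-4}\|G\|_\sigma/\kappa_+.\tag{A1}$$

If $G$ is off-diagonal, its coefficients are multiplied by $\frac12[\coth(\pm t+i\pi\phi)-1]$, with $\phi=r\beta_L\mp2\rho$. This multiplier is $O(\|\phi\|_{\mathbb T}^{-1})$ and its derivative is $O(\|\phi\|_{\mathbb T}^{-2})$. On $|t|\le1$ its odd part is at most $C|t|/(t^2+\|\phi\|_{\mathbb T}^2)$. Hence

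$$\|Y\|_{\sigma-\tau}\le C\tau^{-8}\|G\|_\sigma/\kappa_-.\tag{A2}$$

### 2. Bloch solutions of the dual chain

Let $\zeta=\lambda+\lambda^{-1}+s\mu(t)$, where $\mu$ is a counterterm that keeps the Floquet multiplier equal to $\lambda$. With

$$\mathcal T=\begin{pmatrix}\zeta-f&-1\\1&0\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}1&1\\\lambda^{-1}&\lambda\end{pmatrix},\qquad\mathcal N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},$$

we have $\mathcal N^2=0$ and $\mathcal B^{-1}\mathcal T\mathcal B=\Lambda e^{(\mu-f/s)\mathcal N}$. We construct $\mu$ and a matrix $B$ of determinant one with $e^{(\mu-f/s)\mathcal N}B=\tilde B$.

Suppose that

$$\tilde B_n^{-1}e^{(\mu_n-f/s)\mathcal N}B_n=e^{\mathcal F_n},\qquad\varphi_n=\|\mathcal F_n\|_{\sigma_n},\qquad\sigma_n=1+2^{1-n},$$

with $\mathcal F_n$ traceless. We start from $B_0=1$, $\mu_0=0$ and $\mathcal F_0=-f\mathcal N/s$.

Put $W=B_n^{-1}\mathcal NB_n$ and $\nu=-\langle(\mathcal F_n)_{11}\rangle/\langle W_{11}\rangle$. Split $\mathcal F_n+\nu W$ into its diagonal part $G_d$, which has zero mean, and its off-diagonal part $G_o$. Using Eqs. (A1) and (A2) with $\tau=2^{-n-1}$, solve

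$$\tilde X_n-X_n=G_d,\qquad\tilde Y_n-Y_n=G'\equiv e^{-X_n}G_oe^{X_n}.$$

Set $B_{n+1}=B_ne^{X_n}e^{Y_n}$ and $\mu_{n+1}=\mu_n+\nu$. Then

$$\begin{aligned}e^{\mathcal F_{n+1}}&=e^{-Y_n-G'}e^{-X_n}\big(e^{-G_d}e^{\mathcal F_n}e^{\nu W}\big)e^{X_n}e^{Y_n}\\&=e^{-Y_n-G'}(1+G')e^{Y_n}+O(\varphi_n^2).\end{aligned}$$

The first term equals $1$ at $G'=0$ and $1+O(\|G'\|^2)$ at $Y_n=0$. It is therefore $1+O(\|G'\|^2+\|G'\|\|Y_n\|)$. All determinants equal one, so $\mathcal F_{n+1}$ is traceless.

In the first step $\nu=0$ and $X_0=\mathrm{diag}(g,-g)$, where

$$g^+-g=-f/s,\qquad\langle g\rangle=0,\qquad\|g\|_2\le C_0\epsilon/\kappa_+\le C_0M,\tag{A3}$$

with $C_0$ an absolute constant. As long as $\|X_n\|\le C_0M$, $\|Y_n\|\le1$, $\|B_n^{\pm1}\|\le2e^{C_0M}$ and $\|\langle W_{11}\rangle^{-1}\|\le2$, we obtain

$$\|X_n\|\le\frac{C2^{4n}\varphi_n}{\kappa_+},\qquad\|Y_n\|\le\frac{C2^{8n}\varphi_n}{\kappa_-},\qquad\varphi_{n+1}\le\frac{C2^{8n}\varphi_n^2}{\kappa_-}.$$

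Thus $\psi_n=C2^{8n+8}\varphi_n/\kappa_-$ satisfies $\psi_{n+1}\le\psi_n^2$, with $\psi_0=O(\epsilon/\kappa_-)$. Because $\epsilon\le M\kappa_+$, the norms of all the $Y_n$ and of the $X_n$ with $n\ge1$ sum to $O(\epsilon/\kappa_-)$. Hence $B_n=e^{X_0}[1+O(\epsilon/\kappa_-)]$ for $n\ge1$. Diagonal conjugation preserves $\mathcal N_{11}=1$, so $\langle W_{11}\rangle=1+O(\epsilon/\kappa_-)$. For small $c_M$ this closes the induction, and the iteration converges in $\|\cdot\|_1$ with $\mu=O(\epsilon)$.

Let $(u,w)$ be the first row of $\mathcal BB$. Since $\mathcal T\mathcal BB=(\mathcal BB)^+\Lambda$, the second row is $(\lambda^{-1}u^-,\lambda w^-)$. The first row of this equation and $\det\mathcal BB=s$ give

$$\begin{gathered}\lambda u^++\lambda^{-1}u^-+fu=\zeta u,\qquad\lambda^{-1}w^++\lambda w^-+fw=\zeta w,\\\lambda u^+w-\lambda^{-1}uw^+=s.\end{gathered}\tag{A4}$$

The estimate on $B$ gives

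$$u=e^g+O(\epsilon/\kappa_-),\qquad w=e^{-g}+O(\epsilon/\kappa_-).\tag{A5}$$

### 3. The density matrix

Equation (A4) implies $(h-\zeta)u=(u^+-\lambda^{-1}u^-T^{-1})(T-\lambda)$. Therefore

$$(h-\zeta)\,u\,\frac{\lambda}{T-\lambda}\,w=\lambda u^+w-u^-w^-T^{-1}.$$

The inverse exists because $\lambda^L=ie^{-Lt}\ne1$, by Eq. (2). Subtracting the same identity with $u\leftrightarrow w$ and $\lambda\to\lambda^{-1}$ leaves $s$. Using $uw=wu$, we find

$$(h-\zeta)^{-1}=\frac{uC_+w-wC_-u}{2s},\qquad C_\pm=\coth\frac{\pm t+2\pi i(\theta\mp\rho)}2,$$

where $\theta=\mathrm{diag}(\theta_j)$. Differentiating the first equation in (A4), multiplying by $w$ and averaging gives $\dot\zeta=-s/\langle uw\rangle$.

The product of the $L$ transfer matrices around the dual ring is conjugate to $\Lambda^L$, so its trace is $-2i\sinh Lt$. A real $\zeta$ would give a real trace. Thus $\zeta(t)$ is not real for $t\ne0$. The curve $\zeta(t)$ runs from $\infty e^{2\pi i\rho}$ to $\infty e^{-2\pi i\rho}$, avoids the spectrum, and crosses the real axis only at $\zeta(0)$.

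Over symmetric intervals in $t$, the integral $(2\pi i)^{-1}\int d\zeta/(E-\zeta)$ tends to $2\rho$ for $E<\zeta(0)$ and to $2\rho-1$ for $E>\zeta(0)$. The projector on the levels below $\zeta(0)$ is therefore

$$P=1-2\rho-\frac1{4\pi i}\int_{-\infty}^{\infty}\frac{uC_+w-wC_-u}{\langle uw\rangle}\,dt.\tag{A6}$$

Direct integration gives $(4\pi i)^{-1}\int C_\pm\,dt=\Sigma(\theta\mp\rho)$, where $\Sigma(x)=x-\lfloor x\rfloor-\frac12$. For $u=w=1$, Eq. (A6) thus reduces to $P_0$. Since $\operatorname{tr}(uC_\pm w)=\langle uw\rangle\operatorname{tr}C_\pm$, the trace of Eq. (A6) is $N_p$. It is therefore the ground-state projector, and the ground state is nondegenerate.

Finally,

$$\coth\frac{t+i\phi}2=\frac{\sinh t-i\sin\phi}{\cosh t-\cos\phi}.$$

The even part has $L^1$ norm at most $2\pi$, and the odd part is bounded by $\coth(|t|/2)$. Consequently, at every site,

$$\Big|\int\chi(t)\,C_\pm(t)\,dt\Big|\le C\|\chi\|_*.\tag{A7}$$

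By Eqs. (A3) and (A5), $u$, $w$ and $\langle uw\rangle^{-1}$ all equal $1+O(\epsilon/\kappa)$. Expanding Eq. (A6) in powers of $S$ and applying Eq. (A7) to each coefficient proves Eq. (8).

## Appendix B: Derivation of Result 2

### 1. The bond sums

Let $\gamma=\|r\beta_L\|_{\mathbb T}$ with $r\ne0$. Mixed pairs come in mirror images under $\theta\to-\theta$. Consider the one of each two that goes from an empty site at phase $\xi-\gamma/2$ to an occupied site at $\xi+\gamma/2$. Its energy difference is $2\sin\pi\gamma\sin2\pi\xi$, so

$$A_r=\frac1{2L\sin^2\pi\gamma}\sum_\xi\frac1{\sin^22\pi\xi},\qquad|\rho-\tfrac\gamma2|<\xi<\tfrac12-|\tfrac12-\rho-\tfrac\gamma2|.$$

Here $\xi$ runs over a grid of spacing $1/L$, with between $c\gamma L$ and $\gamma L$ points. As $L\to\infty$ the interval becomes $|\xi-\frac14|<\gamma/2$, and the integral gives Eq. (10).

For $\gamma\le1/8$ the interval stays away from $0$ and $\frac12$, so $A_r\le C/\gamma$. Otherwise its distance from these points is at least $\xi_0/2$, where $\xi_0=\min_\pm\|r\beta_L\pm2\rho\|_{\mathbb T}\ge1/(2L)$, so $A_r\le C/\xi_0$. Thus

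$$c\le A_r\le Cd(r)^4/\kappa,\qquad A_1\le C.\tag{B1}$$

### 2. The amplitudes

Write $\alpha=\epsilon/\kappa$. The identity $[H,P]=0$ reads $\Delta(v_i-v_j)P_{ij}=-[V,P]_{ij}$. For $i$ empty and $j$ occupied, $[V,P_0]_{ij}=V_{ij}$. Result 1 then gives

$$P_{ij}=-\frac{V_{ij}/\Delta+O(\epsilon\alpha\,e^{-d(i-j)})}{v_i-v_j}.$$

By Eq. (B1), the sum $L^{-1}\sum_j|P_{j+r,j}|^2$ over mixed pairs is

- $p[1+O(\alpha)]$ for $r=\pm N$;
- $O(\epsilon^2)$ for $r=\pm1$;
- $O\big(\epsilon^2\alpha^2d(r)^4e^{-2d(r)}/\kappa\big)$ for all other $r$.

At most $4\ell$ values of $r$ have $d(r)=\ell\ge1$, and $\epsilon^2\le Cp/A_N$.

For the remaining pairs, let $Y=(1-P_0)PP_0$. Let $R_o$ and $R_e$ be the occupied and empty diagonal blocks of $P-P_0$. From $P^2=P$,

$$R_o(1+R_o)=-Y^\dagger Y,\qquad R_e(1-R_e)=YY^\dagger.$$

The norm $\|A\|_{\rm HS}^2=L^{-1}\sum_{ij}e^{d(i-j)}|A_{ij}|^2$ satisfies $\|AB\|_{\rm HS}\le\|A\|_w\|B\|_{\rm HS}$. Hence $\|R_{o,e}\|_{\rm HS}^2\le C\alpha^2\|Y\|_{\rm HS}^2\le C\alpha^2p$.

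The triangle inequality for $|e^{ikr}-1|$ gives $1-\cos kr\le d(r)^2y$, and also $1-\cos k\le Cy/N^2$. Collecting terms,

$$\sum_{ij}|P_{ij}|^2[1-\cos k(i-j)]^m=2Lpy^m[1+O(\delta)],\qquad m=1,2.$$

For $q=1,2$ we have $\|D_q\|\le C\alpha\sqrt y$ and $\operatorname{tr}D_q^2\le CLpy$. Thus $\operatorname{tr}D_q^4\le C\alpha^2Lpy^2$, and Eq. (5) gives Eq. (11).

### 3. The sign of $U_4$

By Eq. (4), $U_4$ has the sign of $\Phi(a)/a-b/a$. Here $b/a=2y[1+O(\delta)]$ and $y\le1$.

With $x=1/(e^a-1)$ one finds $\Phi'=12/(x^2-2x+3)$. So $\Phi$ is strictly convex on $(0,\ln2]$, where $\Phi/a$ increases from $0$ to $3$. For larger $a$ we have $\Phi'\ge4$, and hence $\Phi/a\ge3$. This proves that $a_*$ is unique.

On $(0,\ln2]$, the derivative $d\ln(\Phi/a)/d\ln a$ is positive, and it tends to $2$ as $a\to0$. It is therefore bounded below by a positive constant. Relative errors $O(\delta)$ in $a$ and $b$ thus move the sign change by a relative amount $O(\delta)$, which completes the proof.

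## Appendix C: Derivation of Result 3

Let $\gamma'$ be the signed distance from $N\beta_L$ to the nearest integer, and $\gamma=|\gamma'|$. For large $L$, $\gamma$ is of order $1/N$. Appendix D gives $\kappa_+\ge c\gamma$ and $\kappa_-\ge c$. Since $\epsilon\le C/N$, Result 1 applies and the ground state is insulating.

### 1. Reduction to ladders

Define

$$z=\frac{J_N}{2\pi\gamma'\Delta},\qquad K=z(S^{-N}-S^N).$$

Then $|z|\le C$ and $|z|\gamma\le\epsilon$. Equation (A3) gives $g=K/\cosh t+O(\epsilon)$. By Eqs. (A5) and (A7), we may replace $u$ and $w$ in Eq. (A6) by $e^{\pm K/\cosh t}$, with an error $O(\epsilon)$ in $\|\cdot\|_w$.

Next, $|\partial_\theta C_\pm|\le\pi/\sinh^2(t/2)$, so $\|[K,C_\pm]\|_w\le C\epsilon/\sinh^2(t/2)$. Replacing $K/\cosh t$ by $K$ therefore costs at most

$$C\epsilon\int\frac{1-1/\cosh t}{\sinh^2(t/2)}\,dt=O(\epsilon).$$

The $t$ integral can now be done, and

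$$P=1-2\rho-e^K\Sigma(\theta-\rho)e^{-K}+e^{-K}\Sigma(\theta+\rho)e^K+O(\epsilon).\tag{C1}$$

There are $2\gamma L$ mixed helical bonds. Each is the central bond of a ladder of sites $j+mN$ with $|m|\le1/(8\gamma)$, and these ladders are disjoint.

The coefficient of $S^{mN}$ in $e^{\pm K}-1$ is $O(|z|e^{-3|m|})$. Along a line $j+mN$, each function $\Sigma$ is the sum of a constant, the linear term $m\gamma'$, and unit steps spaced about $1/\gamma$ apart. In Eq. (C1), the constant has no off-diagonal effect, and the linear term contributes $O(|z|\gamma)$. A step contributes only $O(|z|e^{-c/\gamma})$ to entries outside its own ladder.

Up to $O(\epsilon)$ in $\|\cdot\|_w$, the off-diagonal part of $P$ is therefore a direct sum over the ladders of that of

$$\Pi=e^{\pm K}\,\Theta\,e^{\mp K},$$

where $\Theta$ projects on the occupied half of the ladder. The ladders may be taken infinite within the same error.

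### 2. The cumulants

Label a ladder so that $\Theta$ projects on $m\le0$, and let $\hat m$ and $s_0$ be its position and shift operators. Conjugation by $e^{\mp K}$ turns $\Pi$ into $\Theta$ and $\hat m$ into $\hat m-z(s_0+s_0^{-1})$, up to an irrelevant sign of $z$. It turns $\Pi'=[\hat m,\Pi]$ into $-z(|1\rangle\langle0|-|0\rangle\langle1|)$, and $\Pi''=[\hat m,\Pi']$ into

$$-z\big(|1\rangle\langle0|+{\rm h.c.}\big)+z^2\big(|2\rangle\langle0|-|1\rangle\langle-1|+{\rm h.c.}\big)+2z^2\big(|0\rangle\langle0|-|1\rangle\langle1|\big).$$

Hence

$$\sum|\Pi'_{mm'}|^2=2z^2,\qquad\operatorname{tr}\Pi'^4=2z^4,\qquad\sum|\Pi''_{mm'}|^2=2z^2+12z^4.$$

The $z^4$ terms cancel in Eq. (6). The ladders thus give $c_2=2\gamma z^2N^2$ and $c_4=2\gamma z^2N^4$. By Eq. (10), $2\gamma z^2=p[1+O(\gamma)]$ for large $L$.

The neglected terms change $P'/N$, $P''/N^2$ and $(P'/N)^2$ by $O(\epsilon)$ in operator norm. The ladder parts of these matrices have Hilbert-Schmidt norm $O(\sqrt{Lp})$. The relative errors in $c_2$ and $c_4$ are therefore $O(\epsilon/\sqrt p)=O(N^{-1/2})$, and Eq. (7) gives Eq. (14).

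These estimates are uniform for $J_NN/M\le\Delta\le CJ_NN$. For larger $\Delta$, Result 2 shows that $U_4<0$. For Fibonacci windings $N\|N\beta\|_{\mathbb T}=5^{-1/2}+O(N^{-2})$, which gives Eq. (16).

## Appendix D: Arithmetic Estimates

We use the standard bounds $\|n\beta\|_{\mathbb T}\ge1/(3|n|)$ and $|\beta-\beta_L|<L^{-2}$. Write $n=m_1+m_2N\ne0$ and $\ell=|m_1|+|m_2|$. Then $\|2n\beta\|_{\mathbb T}\ge1/(6\ell N)$, so $\bar\kappa_N\ge1/(6N)$.

**Passage to the ring.** Let $L\ge N^2$, and choose $n\equiv r\ne0$ with $\ell=d(r)$. By Eq. (2), both divisors $\|r\beta_L\|_{\mathbb T}$ and $\|r\beta_L-2\rho\|_{\mathbb T}$ are at least $1/(2L)$. If $\ell N\ge L/2$, this is at least $1/(8\ell^2)$. Otherwise $|n(\beta-\beta_L)|<1/(2L)$, and

$$\|n\beta\|_{\mathbb T}\le\tfrac32\|r\beta_L\|_{\mathbb T},\qquad\|n\beta-\tfrac12\|_{\mathbb T}\le5\|r\beta_L-2\rho\|_{\mathbb T}.\tag{D1}$$

Both left sides are at least $\frac12\|2n\beta\|_{\mathbb T}$. The term $r=0$ in $\kappa_-$ is of order one, so $\kappa\ge c\bar\kappa_N$.

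**Counting resonant windings.** Fix $(m_1,m_2)$ with $m_2\ne0$. As $N$ runs up to $N_{\max}$, the points $2n\beta$ are separated from each other and from the integers by at least $1/(6\ell N_{\max})$. At most $12xN_{\max}/\ell^3$ of them lie within $x/\ell^4$ of an integer. Summing over the $4\ell$ pairs of each length gives Eq. (3). Pairs with $m_2=0$ matter only for $x>1/6$, where Eq. (3) is trivial.

**Spikes.** Let $\omega=\|2N\beta\|_{\mathbb T}$. There are three cases.

1. If $\ell^2\le1/(12\omega)$ and $m_1\ne0$, then $\|2n\beta\|_{\mathbb T}\ge1/(6\ell)-\ell\omega\ge1/(12\ell)$.
2. If $\ell^2\le1/(12\omega)$ and $m_1=0$, then $\|2n\beta\|_{\mathbb T}=\ell\omega$.
3. If $\ell^2>1/(12\omega)$, then $\ell^4\|2n\beta\|_{\mathbb T}\ge c\,\omega^{-3/2}/N$.

For $\omega\le N^{-2/5}$ these give $\bar\kappa_N\ge c\omega$.

Under the hypotheses of Result 3, $\omega=2\|N\beta\|_{\mathbb T}\le2M/N$. Cases 1 and 3 then bound $\ell^4\|2n\beta\|_{\mathbb T}$ below by a constant. In case 2, $\|n\beta\|_{\mathbb T}\le1/24$, so $\|n\beta-\frac12\|_{\mathbb T}\ge\frac14$. With Eq. (D1), this gives $\kappa_+\ge c\gamma$ and $\kappa_-\ge c$.
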